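\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm,heightrounded=true,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[A short proof of rigidity for static quasi-Einstein manifolds]
{A short proof of rigidity for static near horizon geometries and quasi-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahuaud, Gunasekaran, Kunduri, and Woolgar proved a rigidity theorem for closed
quasi-Einstein manifolds $(M,g,X)$ with $dX=0$, a class that contains the static
vacuum near horizon geometries. We give a short, self-contained proof of the whole
theorem. For nonpositive cosmological constant, the proof consists of evaluating
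one identity at a maximum of $\divergence X$. This treats zero and negative
cosmological constant, and exact and non-exact $X$, all at once, and it also gives
Wylie's refinement that $X$ is parallel. For positive cosmological constant we show
that the scalar curvature is positive for every value $m>0$ of the parameter, so no
separate estimate of the Yamabe functional is needed when $m$ is small.
\end{abstract}

\maketitle

\section{Introduction}

\noindent On the horizon of an extreme black hole, the Einstein equations constrain
the metric $g$ and a 1-form $X$ on a cross-section $M$ without reference to the
exterior spacetime; see the review \cite{KL}. In vacuum the constraint is the $m=2$
case of the equation below, with $\lambda$ a positive multiple of the cosmological
constant. For a static black hole one has in addition $dX=0$.

\begin{definition}\label{definition1.1}
Fix constants $m\in(0,\infty)$ and $\lambda\in{\mathbb R}$. A Riemannian manifold
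$(M,g)$ with a 1-form $X$ is \emph{quasi-Einstein} if
\begin{equation}
\label{eq1.1}
\ric+\frac12\pounds_X g-\frac1m X\otimes X=\lambda g .
\end{equation}
We call it \emph{static} if $dX=0$.
\end{definition}

Let $M$ be closed. Kim and Kim \cite{KK} showed that an exact $X$ must vanish when
$\lambda\le0$, and Chru\'sciel, Reall, and Tod \cite{CRT} showed that a closed $X$
must vanish when $\lambda=0$ and $m=2$. When $\lambda<0$ there are static solutions
with $X\ne0$, such as Lim's product of a circle and a hyperbolic surface \cite{Lim}.
Bahuaud, Gunasekaran, Kunduri, and Woolgar \cite{BGKW} then treated all $m>0$ and
all $\lambda$. Starting from their theorem, Wylie \cite{Wylie} used the Bochner
formula to prove that $X$ is parallel when $\lambda<0$. For $m=2$ and $\lambda\le0$,
Kami\'nski and Lewandowski \cite{KaLe} gave a different proof, based on the Killing
field that Dunajski and Lucietti \cite{DL} construct from the principal eigenfunction
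of a non-self-adjoint elliptic operator.

One conclusion of the theorem concerns the Yamabe type. A closed manifold $M$ of
dimension $n\ge3$ has \emph{positive Yamabe type} if, for some metric $g$ with scalar
curvature $R$,
\begin{equation}
\label{eq1.2}
\inf_{\phi\in C^\infty(M)\setminus\{0\}}
\frac{\int_M\left(\frac{4(n-1)}{n-2}|\nabla\phi|^2+R\phi^2\right)dV}
{\left(\int_M|\phi|^{\frac{2n}{n-2}}\,dV\right)^{\frac{n-2}{n}}}>0 .
\end{equation}
For $n=2$ the term means that the Euler characteristic $\chi(M)$ is positive.
Parts (i)--(iii) below are the main theorem of \cite{BGKW}.

\begin{theorem}\label{theorem1.2}
Let $(M,g,X)$ be a closed, connected, static quasi-Einstein manifold of dimension
$n\ge2$, with any $m\in(0,\infty)$.
\begin{itemize}
\item[(i)] For $\lambda>0$, the form $X$ is exact and $M$ has positive Yamabe type.
If $R$ is also constant, then $X=0$ and $g$ is Einstein.
\item[(ii)] For $\lambda=0$, we have $X=0$ and $\ric=0$.
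\item[(iii)] For $\lambda<0$, the scalar curvature $R$ is constant, and:
\begin{itemize}
\item[a)] either $X=0$ and $\ric=\lambda g$, or $X$ is not exact, $n\ge3$, and
\begin{equation}
\label{eq1.3}
\divergence X=0,\qquad |X|^2=-m\lambda,\qquad R=(n-1)\lambda,\qquad \chi(M)=0;
\end{equation}
\item[b)] the first alternative holds whenever $b_1(M)=0$.
\end{itemize}
\end{itemize}
Moreover, $R>0$ when $\lambda>0$, and $\nabla X=0$ when $\lambda\le0$.
\end{theorem}

We make some remarks on the proof and its sources.

\begin{enumerate}
\item The proof in \cite{BGKW} patches together local potentials for $X$, and then
argues separately for $\lambda=0$, for $\lambda<0$ with $X$ exact, and for $\lambda<0$
with $X$ not exact. Here these three arguments and that of \cite{Wylie} are replaced by
one, Lemma \ref{lemma3.1}. It needs no potential, eigenfunction, or Killing field.

\item The new step is to apply the maximum principle to $\divergence X$, by means of
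identity \eqref{eq2.4}. The two formulas that we add to obtain this identity are known.
Equation \eqref{eq2.3} is the differential form of the first integral of \cite{KK},
and is used for closed $X$ in \cite{CRT, BGKW}. Equation \eqref{eq2.7} is a form of the
Bochner formula of \cite[Lemma 3.2]{CSW} and \cite{BR}. The closest earlier argument is
\cite[Lemma 3.3]{BGKW}, which maximizes $|X|^2$ in the special case where the function
$F$ of \eqref{eq2.1} vanishes. The argument is also analogous to the classical
one for compact steady and expanding Ricci solitons \cite{Ivey}.

\item For the Yamabe type, \cite{BGKW} quotes the scalar curvature bound of Case, Shu,
and Wei \cite[Proposition 3.6]{CSW} when $m\ge1$, and extends an estimate of Lucietti
\cite{Lucietti} to cover $m<1$. We find that $R>0$ is immediate when $m\le1$. For $m>1$
the argument is that of \cite{CSW}. We give it in full, shortened by computing only at
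an extremum.

\item The assumption $n\ge2$ is implicit in \cite{BGKW}. It excludes the circle, which
solves \eqref{eq1.1} with $X$ parallel and $|X|^2=-m\lambda$.
\end{enumerate}

Section \ref{section2} derives two identities from \eqref{eq1.1}, and Section
\ref{section3} deduces the theorem from them. None of the results cited above is
assumed.

\subsection{Conventions}
From now on $(M,g,X)$ is as in Theorem \ref{theorem1.2}. All objects are smooth, and
we identify 1-forms with vector fields using $g$. For a symmetric 2-tensor $T$, we write
$T(X)$ for the 1-form $T(X,\cdot)$. The Laplacian on functions and 1-forms is
$\Delta=\tr\nabla^2$. Integrals are taken against the Riemannian density, so $M$ need
not be orientable.

\section{Two identities for static quasi-Einstein manifolds}
\label{section2}

\noindent Since $dX=0$, the tensor $\nabla X$ is symmetric. Hence
$\frac12\pounds_Xg=\nabla X$ and $\nabla_XX=\frac12d|X|^2$. Define
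\begin{equation}
\label{eq2.1}
h:=\divergence X,\qquad F:=h-|X|^2-m\lambda .
\end{equation}
We write equation \eqref{eq1.1} and its trace as
\begin{equation}
\label{eq2.2}
A:=\lambda g-\ric=\nabla X-\frac1mX\otimes X,\qquad
S:=\tr A=n\lambda-R=h-\frac1m|X|^2 .
\end{equation}
The contracted Bianchi identity then reads $\divergence A=\frac12dS$.

\begin{lemma}\label{lemma2.1}
The functions $F$ and $h$ satisfy
\begin{align}
\label{eq2.3}
dF&=\frac2mFX,\\
\label{eq2.4}
\frac12\left(\Delta h-\nabla_Xh\right)
&=|\nabla X|^2+\frac1mh\left(|X|^2+F\right)+\frac2{m^2}F|X|^2 .
\end{align}
Furthermore, either $F\ge0$ everywhere or $F<0$ everywhere.
\end{lemma}

\begin{proof}
Insert \eqref{eq2.2} into $\divergence A=\frac12dS$. Since
$\divergence(X\otimes X)=hX+\frac12d|X|^2$, the terms in $d|X|^2$ cancel and leave
\begin{equation}
\label{eq2.5}
\Delta X=\frac12dh+\frac1mhX .
\end{equation}
On the other hand, the symmetry of $\nabla X$, the Ricci identity, and \eqref{eq2.2} give
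\begin{equation}
\label{eq2.6}
\Delta X=dh+\ric(X)=dh+\lambda X-\frac12d|X|^2+\frac1m|X|^2X .
\end{equation}
The difference of these two equations is \eqref{eq2.3}. Pairing \eqref{eq2.5} with $X$,
and taking the divergence of \eqref{eq2.3}, we get
\begin{align}
\label{eq2.7}
\frac12\Delta|X|^2&=|\nabla X|^2+\frac12\nabla_Xh+\frac1mh|X|^2,\\
\label{eq2.8}
\frac12\Delta F&=\frac1mhF+\frac2{m^2}F|X|^2 .
\end{align}
Their sum is \eqref{eq2.4}, because $h=|X|^2+F+m\lambda$. Finally, if $\gamma$ is a path
from $p$ to $q$, then \eqref{eq2.3} gives $F(q)=F(p)\exp\big(\frac2m\int_\gamma X\big)$.
So $F$ has the same sign at all points.
\end{proof}

\section{The sign of $F$: Proof of Theorem \ref{theorem1.2}}
\label{section3}

\noindent We take the two alternatives of Lemma \ref{lemma2.1} in turn. They will
correspond to $\lambda\le0$ and $\lambda>0$.

\begin{lemma}\label{lemma3.1}
If $F\ge0$, then $\lambda\le0$, $\nabla X=0$, and either $X=0$ or $|X|^2=-m\lambda>0$.
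\end{lemma}

\begin{proof}
Let $p$ be a maximum point of $h$. Since $\int_Mh\,dV=0$, we have $h(p)\ge0$. At $p$, the
left side of \eqref{eq2.4} is nonpositive and each term on the right is nonnegative.
Thus $\nabla X$ vanishes at $p$, and so does its trace $h$. A function with maximum zero
and integral zero vanishes, so $h\equiv0$. Now \eqref{eq2.4} gives $\nabla X=0$ and
$F|X|^2=0$ on all of $M$. The claims follow, since $|X|$ is constant and
$-m\lambda=F+|X|^2$.
\end{proof}

\begin{lemma}\label{lemma3.2}
If $F<0$, then $\lambda>0$, $X$ is exact, and $R>0$. If $R$ is also constant, then $X=0$.
\end{lemma}

\begin{proof}
By \eqref{eq2.3}, $X=df$ with $f=\frac m2\log(-F)$. At a minimum point of $f$ we have
$X=0$ and $S=h=\Delta f\ge0$, and therefore $m\lambda=h-F>0$. If $R$ is constant, then
$S\ge0$ everywhere, and $\int_MS\,dV=-\frac1m\int_M|X|^2\,dV$ forces $X=0$.

It remains to prove that $R>0$, that is, $S<n\lambda$. Put $\beta=1-\frac1m$. By
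\eqref{eq2.1} and \eqref{eq2.2},
\begin{equation}
\label{eq3.1}
S=m\lambda+F+\beta|X|^2 .
\end{equation}
If $m\le1$, then $\beta\le0$ and so $S<m\lambda<n\lambda$. Suppose that $m>1$.
Differentiating \eqref{eq3.1}, and using \eqref{eq2.3} and
$\nabla_XX=A(X)+\frac1m|X|^2X$, we find
\begin{equation}
\label{eq3.2}
\frac12dS=\frac1mFX+\beta\nabla_XX=B(X),\qquad\text{where }
B:=\beta A+\Big(\frac Sm-\lambda\Big)g .
\end{equation}
The Bianchi identity gives $\divergence B=\big(\frac\beta2+\frac1m\big)dS$. So at a
maximum point of $S$, both $\divergence B$ and $B(X)$ vanish. At that point, the
divergence of \eqref{eq3.2} and the inequality $|A|^2\ge S^2/n$ yield
\begin{equation}
\label{eq3.3}
0\ge\frac12\Delta S=\langle B,\nabla X\rangle=\langle B,A\rangle
=\beta|A|^2+\frac{S^2}m-\lambda S
\ge S\left(\frac{m+n-1}{mn}S-\lambda\right).
\end{equation}
Hence $\max S\le\frac{mn}{m+n-1}\lambda<n\lambda$.
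\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
Let $\lambda>0$. Lemma \ref{lemma3.1} rules out $F\ge0$, so Lemma \ref{lemma3.2} applies.
It gives $R>0$ and all of (i) except the Yamabe type. Positivity of $R$ implies
$\chi(M)>0$ when $n=2$, by the Gauss--Bonnet theorem. When $n\ge3$, it bounds the
numerator in \eqref{eq1.2} below by a positive multiple of $\|\phi\|_{H^1}^2$, and
\eqref{eq1.2} follows from the Sobolev inequality.

Let $\lambda\le0$. Lemma \ref{lemma3.2} rules out $F<0$, so Lemma \ref{lemma3.1} applies
and $\nabla X=0$. If $X=0$, then $\ric=\lambda g$. Otherwise $|X|^2=-m\lambda>0$, which
is impossible for $\lambda=0$; this proves (ii). In the remaining case,
$\divergence X=0$, and \eqref{eq2.2} gives $R=(n-1)\lambda$ and $\ric(X)=0$. This
excludes $n=2$, where we would have $\ric=\frac\lambda2g$. Since $X$ has no zeros,
$\chi(M)=0$ by the Poincar\'e--Hopf theorem. For the same reason $X$ is not the
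differential of a function on the closed manifold $M$, and so $b_1(M)>0$. This
proves (iii).
\end{proof}

\end{document}
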